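\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\fd}{\mathfrak d}
\newcommand{\an}{\mathrm{an}}
\newcommand{\BGHK}{B_{\mathrm{GHK}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Three Family Floer Mirrors via Norms of Cluster Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung and Lin showed that the family Floer mirrors of three non-compact
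Calabi--Yau surfaces are partially compactified by the cluster varieties of
types $A_2$, $B_2$, $G_2$, and by Gross--Hacking--Keel mirrors. We give a short
proof that treats the three cases together. It also identifies each mirror
exactly, as the locus where some cluster variable has norm greater than one.
\end{abstract}

\tableofcontents

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed to build a mirror by dualizing a
special Lagrangian torus fibration and correcting the result by holomorphic
discs. Family Floer theory \cite{F,Tu,Y1} makes the corrections symplectically,
and produces an analytic space over the Novikov field $\Lambda$. The
construction of Gross, Hacking and Keel (GHK) \cite{GHK} makes them
algebraically, using rational curves on a Looijenga pair. The two are hard to
compare, because the discs are rarely all known.

Cheung and Lin \cite{CL} made the comparison for three surfaces. Take the
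rational elliptic surface whose only singular fibres have types $*$ and $*^*$,
where $*=II,III,IV$. Remove the second fibre, and let $X_*$ be the
hyperK\"ahler rotation of what remains. The following data will be used
throughout.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$*$ & Weierstrass model & root system & $d$ & $h$ & $n$ & $k$\\ \hline
$II$ & $y^2=x^3+u$ & $A_2$ & 1 & 3 & 5 & 6\\
$III$ & $y^2=x^3+ux$ & $B_2$ & 2 & 4 & 6 & 4\\
$IV$ & $y^2=x^3+u^2$ & $G_2$ & 3 & 6 & 8 & 3\\ \hline
\end{tabular}
\end{center}
In every row $n=h+2=2h(k-1)/k$. Put $d_j=1$ for odd $j$ and $d_j=d$ for even
$j$. The recurrence
\begin{equation}\label{rec}
\theta_{j-1}\theta_{j+1}=(1+\theta_j)^{d_j}
\end{equation}
has period $n$. Let $V$ be the spectrum of the subalgebra of
$\C(\theta_1,\theta_2)$ generated by the $\theta_j$. The $\cX$-cluster variety
$\cX$ of the given type is an open subset of $V$. We write $(-)^{\an}$ for
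Berkovich analytification over $\Lambda$.

\begin{thm}\label{main}
Let $\check X$ be the family Floer mirror of $X_*$.
\begin{enumerate}
\item $\check X\cong V^{\an}\setminus K$, where $K$ is the affinoid domain
$\{|\theta_j|\le1\text{ for all }j\}$. This open subspace is contained in
$\cX^{\an}$.
\item There is a Looijenga pair $(Y,D)$ with $n$ boundary components and
$D_j^2=-d_j$ such that $V$ is the fibre of its GHK mirror family at the point
where all $z^\beta=1$.
\end{enumerate}
In particular, the analytifications of the cluster variety and of the GHK
mirror are partial compactifications of $\check X$: each contains it as a
Zariski dense open subspace.
\end{thm}

The last sentence is the main theorem of \cite{CL}. The proof there enlarges
each chart of $\check X$ across the other chambers, fills in the loci where the
gluing maps are undefined, and checks that wall-crossing cancels the monodromy.
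We go in the opposite direction and construct the SYZ fibration on
$V^{\an}\setminus K$. A $\C^*$-action shows that the SYZ base is a flat cone.
Its walls point along roots $m_j$, which satisfy $m_{j-1}+m_{j+1}=d_jm_j$.
Wherever $|\theta_j|>1$, the numbers $\log|\theta_j|$ satisfy the same linear
relation. So each run of indices with $|\theta_j|>1$ determines a point of the
cone. Such a run has length at least $h-1$, and a period of length $h+2$ has
room for only one. This defines the fibration, and its charts are those of
$\check X$. For (2), we show that every corner of $D$ lies in a blow-up of the
affine plane, which leaves no curves to enumerate.

We quote the foundations of family Floer theory, Lin's wall-crossing formula
and local disc counts \cite{L1,L2}, and the GHK construction. These are also
inputs of \cite{CL}, and they are stated below as (F1)--(F3) and (G1)--(G2).
No lemma of \cite{CL} is used.

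Several ideas have earlier sources. Describing a non-archimedean torus
fibration by norms of global functions goes back to Kontsevich and Soibelman
\cite[\S8]{KS}. Yuan \cite{Y2} used it to identify the family Floer mirrors of
toric Calabi--Yau manifolds. The form of the central charges and the wall
structure in Proposition~\ref{walls} were found in \cite{CL}, by estimating
periods and following attractor flows. Part (2) for $A_2$ is
\cite[Example 3.7]{GHK}. The elementary transformations in Lemma~\ref{can} are
those of \cite{GHKb}. Lemma~\ref{theta} is an instance of the principle that
cluster monomials are theta functions \cite{GHKK}, and its proof uses the
angular momentum of \cite{haiku}. For a different symplectic form, Floer
theoretic and canonical scattering diagrams are compared in \cite{BCHL}.

\subsection{Structure}
Section~\ref{AG} recalls the two algebraic mirrors. Section~\ref{geom} computes
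the base of the fibration, and Section~\ref{floer} locates its walls.
Theorem~\ref{main} is proved in Section~\ref{pf}. Section~\ref{further}
contains complements that the proof does not need.

\section{Cluster Varieties and GHK Mirrors}\label{AG}

\subsection{Gross--Hacking--Keel Mirror Construction}

Let $(Y,D=D_1+\dots+D_n)$ be a Looijenga pair for which $(D_i\cdot D_j)$ is not
negative semi-definite, and let $P=\mathrm{NE}(Y)$. The affine surface $\BGHK$
is glued from the cones $\sigma_j$ spanned by $v_j,v_{j+1}$. Its affine
structure across $\rho_j=\R_{\ge0}v_j$ is given by
$v_{j-1}+v_{j+1}=-D_j^2v_j$. On $\sigma_j$ we write $X^q=X_j^aX_{j+1}^b$ for
$q=av_j+bv_{j+1}$.

A ray $\fd\subset\sigma_j$ with primitive generator $q$ corresponds to a
boundary component $C$ of a toric blow-up of $Y$ over $D_j\cap D_{j+1}$. Delete
the other boundary components. Let $N_\beta$ be the genus zero relative
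Gromov--Witten invariant of the resulting open surface, for curves of class
$\beta$ meeting $C$ at one point, with order $k_\beta$. The canonical
scattering diagram attaches to $\fd$ the function
\[
f_\fd=\exp\sum_\beta k_\beta N_\beta\,z^\beta X^{-k_\beta q},
\]
where the exponent of $z$ is pushed forward to $Y$.

A broken line for $q\in\BGHK(\Z)\setminus\{0\}$ is a piecewise straight path
avoiding the origin. Each segment carries a monomial $cX^m$, with $c\in\C[P]$,
and has velocity $-m$. The path comes in from infinity inside a cone containing
$q$, carrying $X^q$. On crossing $\fd$, its monomial is multiplied by a term of
a positive power of $f_\fd$; crossing $\rho_j$ also contributes a power of
$z^{[D_j]}$. For $Q$ on an irrational ray, $\vartheta_q(Q)$ is the sum of the
final monomials of the broken lines ending at $Q$, and $\vartheta_0(Q)=1$. We
use the following from \cite[Theorems 0.1, 0.2, 2.28, 3.8]{GHK}.

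\begin{itemize}
\item[(G1)] The free $\C[P]$-module $R$ on the symbols $\vartheta_q$,
$q\in\BGHK(\Z)$, is an algebra, and each map
$\vartheta_q\mapsto\vartheta_q(Q)$ is a homomorphism. The mirror family is
$\Spec R\to\Spec\C[P]$.
\item[(G2)] Suppose $f_\fd=1$ for all rays other than the $\rho_j$. Then
$\vartheta_q(Q)$ depends only on the cone containing $Q$. Its values on
$\sigma_{j-1}$ and $\sigma_j$ are related by the substitution
$X_{j-1}X_{j+1}=F_j$, where $F_j=z^{[D_j]}X_j^{-D_j^2}f_{\rho_j}$.
\end{itemize}
The assertions about $\vartheta_q(Q)$ are proved modulo each monomial ideal of
finite colength. In our examples all the sums are finite, so they hold
exactly.\footnote{In (G2), write the two values as $\sum g_aX_{j-1}^a$ and
$\sum g'_aX_{j+1}^a$, with $g_a,g_a'\in\C[P][X_j^{\pm1}]$. The assertion is that
$g_{-a}=F_j^ag'_a$ and $g'_{-a}=F_j^ag_a$ for $a\ge0$.}

\subsection{Cluster Varieties}\label{cluster}

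Put $\theta_1=x$ and $\theta_2=y$. Iterating \eqref{rec} gives
\[
\theta_3=\frac{(1+y)^d}{x},\qquad
\theta_4=\frac{x+(1+y)^d}{xy},\qquad
\theta_5=\frac{(x+(1+y)^{d-1})^d}{x^{d-1}y^d},\qquad
\theta_n=\frac{1+x}{y},
\]
with the two further terms
\[
\theta_6=\frac{x^2+(2+3y)x+(1+y)^3}{xy^2},\qquad
\theta_7=\frac{(1+x+y)^3}{xy^3}
\]
when $d=3$. Then $\theta_{n+1}=x$ and $\theta_{n+2}=y$. This is the classical
periodicity of rank two $Y$-systems \cite{FZ}. We draw two consequences from
the formulas.

First, every $\theta_i$ is a Laurent polynomial in $\theta_1,\theta_2$. The
symmetries $j\mapsto j+2$ and $j\mapsto4-j$ of \eqref{rec} give the same for
any two consecutive terms. Hence
\[
\TT_j:=\{\theta_j\theta_{j+1}\ne0\}\subset V
\]
is a torus with coordinates $\theta_j,\theta_{j+1}$. The $\cX$-mutation of the
seed $(\theta_j,\theta_{j+1}^{-1})$ at its second variable inverts that
variable and replaces the first by
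$\theta_j(1+\theta_{j+1})^{-d_{j+1}}=\theta_{j+2}^{-1}$. So the $\TT_j$ are the
seed tori. The cluster variety glues them along the largest open sets on which
the mutations are isomorphisms \cite{GHKb}. As $V$ is separated, this gives
$\cX=\bigcup_j\TT_j\subset V$.

Second, each $\theta_j$ is a monomial in $x,y$ times a polynomial with constant
term $1$. The exponents $e_1,\dots,e_n$ of these monomials are
\begin{equation}\label{fan}
(1,0),\ (0,1),\ (-1,0),\ (-1,-1),\ \text{then }
\begin{cases}
(0,-1)&d=1,\\
(-1,-2),\ (0,-1)&d=2,\\
(-2,-3),\ (-1,-2),\ (-1,-3),\ (0,-1)&d=3.
\end{cases}
\end{equation}
They are the successive rays of a smooth complete fan. Therefore the distinct
monomials $\theta_j^a\theta_{j+1}^b$, $a,b\ge0$, have distinct lowest terms,
and so are linearly independent.

\section{Set-Up of the Geometry}\label{geom}

Let $X'\to B=\C_u$ be the minimal elliptic surface with the Weierstrass model
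in the table, and let $\Omega'=c\,du\wedge dx/y$ with $c\in\C^*$. Hein \cite{H}
constructed a complete Ricci-flat K\"ahler form $\omega'$ on $X'$ compatible
with $\Omega'$. The surface $X=X_*$ is the same manifold with
\[
\omega=\operatorname{Re}\Omega',\qquad
\Omega=\omega'-i\operatorname{Im}\Omega'.
\]
The fibres $L_u$, for $u\in B_0=\C^*$, are special Lagrangian tori in $X$. We
give them their complex orientation from $X'$, and write
$\langle\,,\rangle$ for the intersection form on $H_1(L_u,\Z)$. The central
charge of $\gamma\in H_2(X,L_u)$ is $Z_\gamma=\int_\gamma\Omega'$. If $\gamma$
contains a non-constant holomorphic disc of $X$, then $\int_\gamma\Omega=0$, so
$Z_\gamma=\omega(\gamma)>0$.

\subsection{Affine Structure of the Base}

On the universal cover of $B_0$, put $w=u^{(k-1)/k}$ and identify every
$H_1(L_u,\Z)$ with $H_1(L_1,\Z)$ by parallel transport.

\begin{lem}\label{charge}
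One can identify $H_1(L_1,\Z)$ with a lattice $M\subset\C$, reversing
orientation, so that $Z_\gamma=\overline m\,w$ whenever $\partial\gamma=m$.
\end{lem}

\begin{proof}
The action $(x,y,u)\mapsto(t^2x,t^3y,t^ku)$ of $\C^*$ lifts to $X'$ and
multiplies $\Omega'$ by $t^{k-1}$. Hence $Z_\gamma(u)=wZ_\gamma(1)$.
Differentiating at $u=1$ gives
$\frac{k-1}{k}Z_\gamma(1)=\pm c\oint_{\partial\gamma}dx/y$. So
$\partial\gamma\mapsto\overline{Z_\gamma(1)}$ is well defined, and is the
conjugate of a period map of the elliptic curve $L_1$.
\end{proof}

The symplectic affine coordinates are thus the Euclidean inner products
$\omega(\gamma)=m\cdot w$. The deck transformation rotates both $w$ and $m$ by
$2\pi(k-1)/k$. So $B_0$ is a flat cone of angle $2\pi(k-1)/k=n\pi/h$, and the
monodromy of $M$ is a rotation of order $k$. A fibre can bound a non-constant
disc with boundary $m$ only if $w\in\R_{>0}m$. In particular, fibres over rays
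of irrational direction bound none.

\section{Floer Theory and Family Floer Mirror}\label{floer}

\subsection{Wall-Crossing and Open Gromov--Witten Invariants}

Let $\Lambda=\C((T^\R))$, with norm $|a|=e^{-\val a}$. We write $z^m$ for the
Floer-theoretic monomial $T^{\omega(\gamma)}z^{\partial\gamma}$, where
$\partial\gamma=m$. By Lemma~\ref{charge} it depends only on $m$. This
normalization absorbs the flux between neighbouring fibres. Define
$\Trop:(\Spec\Lambda[M])^{\an}\to\C$ by $-\log|z^m|=m\cdot\Trop$. We use three
results.

\begin{itemize}
\item[(F1)] \emph{The mirror} \cite{F,Tu,Y1}. Take a sufficiently fine, locally
finite cover of $B_0$ by rational polygons $U_\alpha$. Choose reference points
$u_\alpha\in U_\alpha$, which we put on irrational rays. Then $\check X$ is
glued from the affinoids $\cU_\alpha=\Trop^{-1}(U_\alpha)$. The gluing over
$U_\alpha\cap U_\beta$ is the map $\Phi_\phi$ that Fukaya's trick associates
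with a short path $\phi$ from $u_\alpha$ to $u_\beta$. It depends only on the
homotopy class of $\phi$.

\item[(F2)] \emph{Wall-crossing} \cite[Theorems 6.15, 6.24]{L1}. Call $u$
marginal if two classes in $H_2(X,L_u)$ have central charges of equal phase and
boundaries with non-zero intersection number. Away from marginal points, the
open Gromov--Witten invariants $\tilde\Omega(\gamma;u)$ are locally constant.
Put $N_m(u)=\sum_{\partial\gamma=m}\tilde\Omega(\gamma;u)$. For $\phi$ avoiding
marginal points, $\Phi_\phi$ is the ordered product, finite modulo each power
of $T$, of the following substitutions. When $\phi$ crosses the ray $\R_{>0}m$
at $u$, with $m$ primitive,
\[
z_-^{m'}=z_+^{m'}f^{\langle m',m\rangle},\qquad
\log f=\sum_{l\ge1}l\,N_{lm}(u)\,z^{lm}.
\]
Here $z_-$ and $z_+$ are the monomials on the sides of smaller and larger
$\arg w$.\footnote{Sign conventions vary. This is the sign for which the two
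walls leaving a nodal fibre cancel its monodromy, and it is the one used in
\cite{CL}.}

\item[(F3)] \emph{Discs near the singular fibre}
\cite[Theorems 4.11, 4.12, 4.14]{L2}. There is a monodromy-invariant root
system $\Delta\subset M$, of the type in the table and with root lattice $M$,
with the following property. Fix a primitive $m$ and $l\ge1$. For $u$ close
enough to $0$,
\[
N_{lm}(u)=\frac{(-1)^{l-1}}{l^2}\cdot
\begin{cases}
1&\text{if $m$ is a long root},\\
d&\text{if $m$ is a short root},\\
0&\text{if }m\notin\Delta.
\end{cases}
\]
\end{itemize}
In (F3), the simple roots are the boundaries of the thimbles obtained by
splitting the singular fibre into one nodal fibre and $d$ nodal fibres with a
common vanishing cycle. All roots of $A_2$ count as long.

Lin formulates (F2) and (F3) for elliptic K3 surfaces, with (F3) concerning
only a neighbourhood of the singular fibre. We apply them to $X$ as Cheung and
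Lin do. The compactness of the moduli spaces of discs in $X$ comes from the
control of Hein's metric at infinity; see \cite[Theorem 1.5]{H} and
\cite[Proposition 5.3]{CJL}.

\subsection{Location of BPS Rays}

The Weyl-invariant quadratic form $\sum_{m\in\Delta}\langle m,\cdot\rangle^2$
is preserved by the monodromy, a rotation of order $k\ge3$. It is therefore a
multiple of the flat metric, and the $2h$ roots are equally spaced in angle.
On the universal cover, number the rays pointing along roots counterclockwise
as $\ell_j$, $j\in\Z$. Let $m_j$ be the root along $\ell_j$, with $m_j$ long
for odd $j$. Consecutive roots form a basis of $M$, and
\begin{equation}\label{roots}
m_{j-1}+m_{j+1}=d_jm_j,\qquad\langle m_{j-1},m_j\rangle=-1.
\end{equation}
The deck transformation shifts $j$ by $n$. So the $\ell_j$ cut $B_0$ into $n$
chambers of angle $\pi/h$. Let $S_j$ be the chamber between $\ell_j$ and
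$\ell_{j+1}$.

\begin{prop}\label{walls}
The gluing of $\check X$ is the identity for a path within a chamber. For a
path crossing $\ell_j$ from $S_{j-1}$ to $S_j$, it is
\begin{equation}\label{glue}
z_-^{m_j}=z_+^{m_j},\qquad
z_-^{m_{j-1}}=z_+^{m_{j-1}}(1+z_+^{m_j})^{-d_j}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{charge}, classes of equal phase have proportional boundaries, so
no point is marginal. By (F2) each $N_{lm}$ is then constant along $\R_{>0}m$,
and we can evaluate it near $u=0$ by (F3). This gives $f=(1+z^{m_j})^{d_j}$ on
$\ell_j$, and $f=1$ on every other ray. Now apply \eqref{roots}.
\end{proof}

\section{Family Floer Mirror of $X_*$}\label{pf}

\subsection{Comparison with the Cluster Variety}

Identify $\TT_j$ with $\Spec\C[M]$ by setting
\[
z_j^{m_j}=\theta_j^{-1},\qquad z_j^{m_{j+1}}=\theta_{j+1}^{-1}.
\]
The resulting map $\Trop_j:\TT_j^{\an}\to\C$ is characterized by
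$\log|\theta_i|=m_i\cdot\Trop_j$ for $i=j,j+1$. Let $H_j$ be the sector of
points at angle less than $\pi/2$ from $\ell_j$. It embeds in $B_0$, and $w$
identifies it with the half-plane $\{m_j\cdot w>0\}$. Put
\[
W_j=\{|\theta_j|>1\}\subset V^{\an},\qquad
W=\bigcup_jW_j=V^{\an}\setminus K.
\]

\begin{lem}\label{key}
We have $W_j\subset\TT_j^{\an}$. There is a continuous map $p:W\to B_0$ such
that $p^{-1}(H_j)=W_j$ and $p=\Trop_j$ on $W_j$.
\end{lem}

\begin{proof}
On $W_j$ we have $|1+\theta_j|=|\theta_j|$. So \eqref{rec} shows that
$\theta_{j\pm1}\ne0$ there, and that
\[
\log|\theta_{j-1}|+\log|\theta_{j+1}|=d_j\log|\theta_j|.
\]
Thus $W_j\subset\TT_{j-1}^{\an}\cap\TT_j^{\an}$, and comparison with
\eqref{roots} gives $\Trop_{j-1}=\Trop_j$ on $W_j$.

Fix $\xi\in W$. Let $I$ be a maximal run of consecutive integers in the
$n$-periodic set $J=\{j:\xi\in W_j\}$. By the first paragraph, the vector
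$w=\Trop_j(\xi)$ is the same for all $j\in I$. Moreover,
\[
\log|\theta_i(\xi)|=m_i\cdot w
\]
for all $i$ in $I$ or adjacent to $I$. Hence $I$ is also a maximal run in
$\{i:m_i\cdot w>0\}$. The roots are spaced by $\pi/h$, so $I$ has $h$ or $h-1$
elements.

Two runs that are different modulo $n$, each followed by a gap, would occupy
at least $2h$ residues. But $n=h+2<2h$. Therefore $J=I+n\Z$.

The vector $w$ defines a single point of the universal cover that lies in
$H_j$ exactly for $j\in I$. Let $p(\xi)$ be its image in $B_0$. Replacing $I$
by $I+n$ applies a deck transformation, so $p(\xi)$ is well defined. It lies in
$H_j$ exactly when $j\in J$. Finally, $p$ is continuous because it equals
$\Trop_j$ on the open set $W_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Take each $U_\alpha$ of angular width less than $\pi/12$. If $u_\alpha\in S_j$,
then $U_\alpha\subset H_j$, because $\pi/h+\pi/12<\pi/2$. Since
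$\Trop_j^{-1}(H_j)=W_j$, Lemma~\ref{key} gives
\[
p^{-1}(U_\alpha)=\Trop_j^{-1}(U_\alpha).
\]
So $z^m\mapsto z_j^m$ identifies $\cU_\alpha$ with $p^{-1}(U_\alpha)$.

If $U_\alpha$ meets $U_\beta$, their reference points are less than
$\pi/6\le\pi/h$ apart in angle. They therefore lie in the same chamber or in
adjacent ones. In the same chamber, the two identifications agree. For the
chambers $S_{j-1}$ and $S_j$, we have $z_{j-1}^{m_j}=\theta_j^{-1}=z_j^{m_j}$.
By \eqref{rec} and \eqref{roots},
\[
z_{j-1}^{m_{j-1}}=\theta_{j-1}^{-1}
=\theta_{j+1}\theta_j^{-d_j}(1+\theta_j^{-1})^{-d_j}
=z_j^{m_{j-1}}(1+z_j^{m_j})^{-d_j}.
\]
This is \eqref{glue}. So the $p^{-1}(U_\alpha)$ are glued in $W$ exactly as the
$\cU_\alpha$ are glued in $\check X$, and $\check X\cong W$ over $B_0$.

The set $W$ lies in $\bigcup_j\TT_j^{\an}=\cX^{\an}$. It is Zariski dense,
since it contains a non-empty open subset of the analytic torus $\TT_1^{\an}$.
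\end{proof}

\subsection{Comparison with the GHK Mirror}

Let $(\bar Y,\bar D)$ be the toric surface with fan \eqref{fan}. Then
$\bar D_1^2=\bar D_2^2=0$, and $\bar D_j^2=-d_j$ for $3\le j\le n$. Blow up one
interior point of $\bar D_1$ and $d$ distinct interior points of $\bar D_2$.
Call the result $Y$, and let $D$ be the strict transform of $\bar D$. Now
$D_j^2=-d_j$ for all $j$. The curves $D_3,\dots,D_n$ support the pull-back of
an ample divisor on $\PP^1\times\PP^1$, so $D$ is not negative semi-definite.
Up to corner blow-ups, $Y$ is $\PP^2$ blown up at one point of a coordinate
line and $d$ points of another. These are the pairs used in \cite{CL}.

\begin{lem}\label{can}
In the canonical scattering diagram of $(Y,D)$, the only non-trivial functions
are
\[
f_{\rho_j}=\prod_{a=1}^{d_j}\bigl(1+z^{[E_{j,a}]}X_j^{-1}\bigr),
\]
where the $E_{j,a}$ are disjoint $(-1)$-curves meeting $D_j$.
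\end{lem}

\begin{proof}
We claim that, for every $j$, the pair $(Y,D)$ is the blow-up of a toric pair
at $d_j$ distinct interior points of $\bar D_j$ and $d_{j+1}$ distinct interior
points of $\bar D_{j+1}$. This holds for $j=1$. Suppose it holds for $j$. Then
$\bar D_{j+1}^2=0$, so $\bar D_{j+1}$ is a fibre of a toric ruling with
sections $\bar D_j$ and $\bar D_{j+2}$. For each centre on $\bar D_j$, contract
the strict transform of the fibre through it in place of the exceptional curve.
These elementary transformations keep the two sections disjoint and do not
touch the boundary fibres, so the new pair is toric. The $d_j=d_{j+2}$ centres
now lie on $\bar D_{j+2}$. This proves the claim.

It follows that $Y\setminus\bigcup_{i\ne j,j+1}D_i$ is a blow-up of $\C^2$ at
points of the axes other than the origin. Its only complete curves are the
exceptional curves $E_{j,a}$ and $E_{j+1,a}$. They are disjoint, and they miss
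the corner $D_j\cap D_{j+1}$. A stable map counted for a ray in $\sigma_j$ has
its image in this open set. So rays interior to $\sigma_j$ receive no
contribution, and $\rho_j$ receives only the covers of the $E_{j,a}$. Covers of
degree $l$ contribute $(-1)^{l-1}/l^2$ \cite[Proposition 6.1]{GPS}, which gives
the formula.
\end{proof}

\begin{lem}\label{theta}
Each $\vartheta_q(Q)$ is a finite sum. If $q,Q\in\sigma_j$, then
$\vartheta_q(Q)=X^q$.
\end{lem}

\begin{proof}
By \eqref{roots}, the map $v_j\mapsto m_j$ identifies $\BGHK$ with the flat
cone of angle $n\pi/h$. By Lemma~\ref{can}, a bend adds an outward radial
vector to the velocity of a broken line. So the line always turns about the
origin in the same sense. Let $\psi\in(0,\pi)$ be the angle between its
position and its velocity. Along a segment, $\psi$ decreases by the angle swept
out about the origin, and at a bend it decreases further. Hence the total angle
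swept out, starting from the direction of $q$, is less than $\pi$.

A broken line therefore crosses at most $h$ of the rays $\rho_i$, with finitely
many choices at each. This proves finiteness. Suppose $q,Q\in\sigma_j$. To
leave $\sigma_j$ and return, the line would have to sweep out at least
$(n-1)\pi/h>\pi$. So it stays in $\sigma_j$, and is the straight line carrying
$X^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $R_1$ be the specialization of $R$ at $z^\beta=1$. By Lemma~\ref{can}, the
substitution in (G2) becomes $X_{j-1}X_{j+1}=(1+X_j)^{d_j}$, which is
\eqref{rec}. After setting $X_j=\theta_j$, all the maps in (G1) therefore
become a single homomorphism $R_1\to\C(\theta_1,\theta_2)$. By
Lemma~\ref{theta}, it sends the basis element $\vartheta_{av_j+bv_{j+1}}$ to
$\theta_j^a\theta_{j+1}^b$. These monomials are linearly independent by
Section~\ref{cluster}, so the map is injective. Its image is the algebra
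generated by the $\theta_j$. Hence $\Spec R_1=V$.
\end{proof}

\section{Further Remarks}\label{further}

\begin{rmk}[The singular fibre]
On $W$, the function $\max_j(\log|\theta_j|)/|m_j|$ lies between
$|w|\cos(\pi/2h)$ and $|w|$, where $w$ is the value of $p$. So $p$ extends to a
proper continuous map $V^{\an}\to B$ with fibre $K$ over the origin. Thus $K$
plays the part of the dual singular fibre of \cite{Y2}.
\end{rmk}

\begin{rmk}[The punctured tori]
In \cite{CL}, each chamber chart is extended to all of
$\TT_j^{\an}\setminus\Trop_j^{-1}(0)$. The part of $\TT_j^{\an}$ lying in
$\check X$ is $\TT_j^{\an}\setminus K$, which is smaller. For example, when
$d=1$, the point $(\theta_1,\dots,\theta_5)=(T,-1,0,-1,-1-T)$ lies in $K$ and
has $\Trop_1\ne0$. That intermediate statement should be read with $K$ removed.
The main theorem of \cite{CL} is unaffected.
\end{rmk}

\begin{rmk}[Projective compactifications]
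With $x=\theta_1$ and $y=\theta_2$, one has
\[
\theta_4=\theta_0\theta_3-\frac{(1+y)^d-1}{y},\qquad
\theta_{-1}=\theta_0^d\theta_3-\frac{(1+\theta_0+x)^d-(1+\theta_0)^d}{x}.
\]
By the symmetries of \eqref{rec}, any four consecutive $\theta_j$ generate the
algebra. So $V=\Spec\C[x,y,(1+x)/y,(1+y)^d/x]$. This is the blow-up of $\PP^2$
along the subschemes $\{y=1+x=0\}$ and $\{x=(1+y)^d=0\}$, with the strict
transform of the toric boundary removed. The mirror lies in the smooth locus.
For $d=1$, two corner blow-ups give the del Pezzo surface of degree five. For
$d=2$, the minimal resolution is the degenerate del Pezzo surface of degree six
described in \cite{CL}.
\end{rmk}

\end{document}
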